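\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{slashed}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\an}{an}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Av}{Av}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ds}{\slashed{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Existence and classification of $T$-duals\\ of Courant algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

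\maketitle

\begin{abstract}
\noindent
We determine all $T$-duals of a Courant algebroid $E$ with an infinitesimal torus action over
a principal torus bundle. No assumption is made on the signature, the anchor or the quadratic
Lie algebras of $E$. For transitive $E$, the necessary and sufficient condition for a $T$-dual
to exist is expressed in a finite-dimensional quadratic space, and every $T$-duality has a
simple normal form. We show that this condition can encode any Diophantine equation. We also
prove that $T$-duality induces a globally defined homotopy equivalence between the full spaces
of spinors with their canonical Dirac generating operators, and that it cannot induce an
isomorphism between them. The classification and the homotopy equivalence extend to torus
bundles with monodromy.

\medskip\noindent
{\it Mathematics Subject Classification:} 53D18 (primary); 53C27, 11U05 (secondary).\\
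{\it Keywords:} Courant algebroids, $T$-duality, torus bundles, spinors.
\end{abstract}
\newpage
\tableofcontents

\section{Introduction}

$T$-duality was discovered in string theory, where a circle and the circle of inverse radius
give equivalent compactifications. Geometrically it relates two torus bundles $M\to B$ and
$\tilde M\to B$, each carrying a closed $3$-form, and trades the Chern classes of one bundle
for components of the $3$-form on the other \cite{BEM,BHM}. A dual need not exist, and when it
exists it need not be unique.

In generalized geometry this relation becomes an isomorphism of Courant algebroids. This was
shown by Cavalcanti and Gualtieri \cite{CG} for exact Courant algebroids, and by Baraglia and
Hekmati \cite{BH} for heterotic ones, which come from principal bundles with compact semisimple
structure group. In the exact case Baraglia \cite{B} allowed torus bundles with monodromy, and
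De Fraja, Marotta and Szabo \cite{DMS} recently described the action on spinors by means of
Courant algebroid relations.

The work closest to ours is that of Cort\'es and David \cite{CD}. They define a $T$-duality
between transitive Courant algebroids of neutral signature as a non-degenerate invariant
isomorphism $F$ between their pullbacks to $M\times_B\tilde M$, and they prove two main
theorems. The first gives a map on spinors which intertwines the canonical Dirac generating
operators and is bijective on invariant spinors. It assumes that $F$ lifts globally to the
spinor bundles; otherwise the map is only defined locally on $B$. The second constructs a
$T$-dual under three hypotheses: the adjoint representation of the quadratic Lie algebra is an
isomorphism onto the skew-symmetric derivations, certain components of the $3$-form have
prescribed values, and certain classes in $H^2(B,\R)$ are integral. The first hypothesis
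excludes every Lie algebra with non-zero center. They ask for a theory covering other classes
of Courant algebroids, in particular the odd exact ones of \cite{R}.

In this article we solve the existence and classification problem for all Courant algebroids,
of any signature and with any anchor. Theorem \ref{classification} shows that the $T$-duals of
$E$ correspond to isotropic families of invariant sections of $E$ which generate the torus
action up to closed $2$-forms on $B$. These $2$-forms are the curvature of $\tilde M$. The
standing assumptions of \cite{CD} on the action (an invariant dissection and trivial holonomy)
turn out to be consequences of the existence of a $T$-dual.

Theorem \ref{spinors} extends the first theorem of \cite{CD} to this generality and removes
the lifting assumption. It also settles what happens to spinors which are not invariant. The
$T$-duality map is a homotopy equivalence on the space of all spinors, and no map with the same
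intertwining properties is injective.

For transitive $E$ the answer is finite-dimensional. We attach to $E$ a vector space $Z$ with a
symmetric bilinear form and two linear maps, $\mu$ to the Lie algebra of the torus and $c$ to
$H^2(B,\R)$. By Theorem \ref{existence}, a $T$-dual exists if and only if the action integrates
to the torus and $\mu$ maps some isotropic subspace, spanned by vectors with integral image
under $c$, isomorphically onto the Lie algebra. The same theorem lists all $T$-duals and shows
that, in suitable dissections, every $T$-duality is the $B$-field transformation by
$\sum\tilde\theta_i\wedge\theta_i$, where $\theta,\tilde\theta$ are connections. Surjectivity of
$\mu$ amounts to the vanishing of three explicit obstructions (Proposition \ref{obstructions}).
One might hope that the remaining integrality condition is linear, as in the exact case. For
unimodular $T$-dualities this is true when the quadratic Lie algebra has no center (Corollary
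\ref{linear}). In general it is false: already for circle bundles over $3$-manifolds, the
existence of a $T$-dual can express the solvability of any Diophantine equation (Proposition
\ref{diophantine}).

Our starting point is the description of exact $T$-duality as a pair of reductions of one
Courant algebroid, due to Hu \cite{Hu} and to Cavalcanti and Gualtieri \cite{CG}. The Dirac
generating operator goes back to Alekseev and Xu \cite{AX} and \v Severa \cite{S}, and its
behavior under pullback and reduction was used by \v Severa and Valach \cite{SV} for
Poisson--Lie $T$-duality. We work with real coefficients throughout. Integral refinements
involving gerbes or $K$-theory, singular fibers and non-abelian groups are not considered.

\section{Preliminary material}

Manifolds are connected. We follow the conventions of \cite{CD}, except that scalar products
may have any signature.

\subsection{Courant algebroids}

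Let $E\to M$ be a Courant algebroid with anchor $\an:E\to TM$, Dorfman bracket $[\cdot,\cdot]$
and scalar product $\la\cdot,\cdot\ra$. Define $\jmath:T^*M\to E$ by
$\la\jmath\xi,u\ra=\frac12\xi(\an u)$. An {\sf infinitesimal isometry} with symbol
$X\in\mathfrak X(M)$ is an endomorphism $D$ of $\Gamma(E)$ such that
$X\la u,v\ra=\la Du,v\ra+\la u,Dv\ra$. It is a {\sf derivation} if also
$D[u,v]=[Du,v]+[u,Dv]$. The axioms say that $\ad_u=[u,\cdot]$ is a derivation with symbol
$\an u$ and that
\begin{equation}\label{sym}
[u,v]+[v,u]=2\jmath\, d\la u,v\ra .
\end{equation}
For a $2$-form $\omega$ put $D_\omega u=\jmath(i_{\an u}\omega)$. The axioms imply
\begin{gather}
\label{forms}
\an\circ\jmath=0,\qquad [u,\jmath\xi]=\jmath\cL_{\an u}\xi,\qquad \ad_{\jmath\xi}=-D_{d\xi},\\
\label{leibniz}
[fu,v]=f[u,v]+2\la u,v\ra\jmath df-2\la\jmath df,v\ra u .
\end{gather}
In particular $D_\omega$ is a derivation when $\omega$ is closed.

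\subsection{Transitive Courant algebroids}

If $E$ is transitive, that is, if $\an$ is surjective, then $\jmath$ is injective and we omit
it. Every splitting $\lambda_0:TM\to E$ of the anchor gives an isotropic splitting
\begin{equation}\label{isotropic}
\lambda(Y)=\lambda_0(Y)-\la\lambda_0(Y),\lambda_0(\cdot)\ra ,
\end{equation}
and hence a {\sf dissection} $E=T^*M\oplus\cG\oplus TM$, where $\cG$ is the orthogonal
complement of the other two summands. By Chen, Sti\'enon and Xu \cite{CSX}, $\cG$ is a bundle of
quadratic Lie algebras, and the bracket is determined by (\ref{sym}), (\ref{forms}) and
\begin{equation}\label{bracket}
\begin{aligned}
{[X,Y]}&=\cL_XY+R(X,Y)+i_Yi_XH,\\
[X,r]&=\nabla_Xr-2\la i_XR,r\ra,\qquad
[r,r']=[r,r']_{\cG}+2\la\nabla r,r'\ra .
\end{aligned}
\end{equation}
Here $\nabla$ is a connection on $\cG$ preserving its bracket and scalar product,
$R\in\Omega^2(M,\cG)$, $H\in\Omega^3(M)$, and
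\begin{equation}\label{bianchi}
R^\nabla=\ad_R,\qquad d^\nabla R=0,\qquad dH=\la R\wedge R\ra .
\end{equation}
Conversely, any such data $(\nabla,R,H)$ define a Courant algebroid, called {\sf standard}. If
$H_1-H_2=d\beta$, then $e^\beta=1+D_\beta$ is an isomorphism from the standard Courant algebroid
with data $(\nabla,R,H_1)$ to the one with data $(\nabla,R,H_2)$. We denote the center of $\cG$
by $\fz$. By (\ref{bianchi}) it is a flat bundle.

\subsection{The canonical Dirac generating operator}

The material of this subsection is essentially known \cite{AX,S,SV}. We include the proof in
order to have it for any signature and any anchor. Assume $E\ne0$.

Let $S\neq0$ be a real or complex $\Z_2$-graded bundle of $\mathrm{Cl}(E)$-modules, with
$\gamma_u^2=\la u,u\ra$. Differential forms act on $S$ through $\xi\mapsto\gamma_{\jmath\xi}$,
and we write this action as $\omega\wedge$. For a skew-symmetric endomorphism $A$ of $E$ put
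$\sigma(A)=\frac14\sum_i\gamma_{Av_i}\gamma_{v^i}$, where $(v_i)$ and $(v^i)$ are dual frames.
Then $\sigma$ preserves commutators, and
\begin{equation}\label{sigma}
[\sigma(A),\gamma_u]=\gamma_{Au},\qquad \sigma(D_\omega)=-\omega\wedge .
\end{equation}

\begin{defn}
A {\sf spinor bundle} of $E$ is a bundle $S$ as above with an even connection $\nabla^S$ such
that, for some metric connection $\nabla$ on $E$, we have
$[\nabla^S_X,\gamma_u]=\gamma_{\nabla_Xu}$ and the curvature of $\nabla^S$ is
$\sigma(R^\nabla)$.
\end{defn}

To any other metric connection $\nabla+\eta$, possibly only locally defined, we attach the
connection $\nabla^S+\sigma(\eta)$. It has the same two properties and is regarded as defining
the same spinor bundle. Examples are the bundles associated with spin structures and, in neutral
signature, the canonical spinor bundles $\mathcal S$ of \cite{CD}. For the latter, the curvature
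minus $\sigma(R^\nabla)$ is scalar and trace-free, hence zero.

Let $L$ be the bundle of half-densities on $M$ and $\bS=S\otimes L$. An infinitesimal isometry
$D$ with symbol $X$ acts on $S$ and on $\bS$ by
\[
D^S=\nabla^S_X+\sigma(D-\nabla_X),\qquad D^{\bS}=D^S\otimes1+1\otimes\cL_X .
\]
These operators do not depend on $\nabla$. The map $D\mapsto D^{\bS}$ preserves commutators, as
one sees using a flat $\nabla$, and $[D^{\bS},\gamma_u]=\gamma_{Du}$.

Let $(v_i)$ be a local frame with constant Gram matrix, and let $\nabla$ be the flat connection
for which it is parallel. In a $\nabla^S$-parallel trivialization of $S$ the $\gamma_{v_i}$ are
constant. They generate a copy $\mathrm{Cl}$ of the real Clifford algebra, since graded modules
are faithful. The algebra of operators $\mathcal D=\mathrm{Cl}\otimes\mathrm{Diff}(L)$ is
generated by functions, the $\gamma_u$ and the $D^{\bS}$, so it does not depend on the frame.
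The supercenter of $\mathrm{Cl}$ is $\R$. Hence an element of $\mathcal D$ which supercommutes
with all $\gamma_{v_i}$ lies in $\mathrm{Diff}(L)$, and it vanishes if it is odd. We write
$\{\cdot,\cdot\}$ for the anticommutator.

\begin{prop}\label{dirac}
There is a unique odd operator $\ds$ on $\Gamma(\bS)$ which lies locally in $\mathcal D$ and
satisfies
\begin{equation}\label{cartan}
\{\ds,\gamma_u\}=(\ad_u)^{\bS},\qquad u\in\Gamma(E).
\end{equation}
It commutes with $D^{\bS}$ for every derivation $D$, and $\ds^{\,2}$ is a function. In a frame
as above, with $C_{ijl}=\la[v_i,v_j],v_l\ra$,
\begin{equation}\label{frame}
\ds=\frac12\sum_i\gamma_{v^i}\cL_{\an v_i}
-\frac1{24}\sum_{i,j,l}C_{ijl}\,\gamma_{v^i}\gamma_{v^j}\gamma_{v^l}.
\end{equation}
\end{prop}

\begin{proof}
Uniqueness follows from the preceding observation, so it suffices to check that (\ref{frame})
satisfies (\ref{cartan}). As $C_{ijl}$ is totally skew-symmetric,
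\[
\{\ds,\gamma_{v_m}\}=\cL_{\an v_m}-\frac14\sum_{j,l}C_{mjl}\gamma_{v^j}\gamma_{v^l}
=(\ad_{v_m})^{\bS}.
\]
Since $[\ds,f]=\gamma_{\jmath df}$, we have
$\{\ds,\gamma_{fu}\}=f\{\ds,\gamma_u\}+\gamma_{\jmath df}\gamma_u$. On the other hand,
(\ref{leibniz}) and the identity $\cL_{fX}=f\cL_X+\frac12X(f)$ on half-densities give
\[
(\ad_{fu})^{\bS}=f(\ad_u)^{\bS}+\tfrac12[\gamma_{\jmath df},\gamma_u]+\la\jmath df,u\ra
=f(\ad_u)^{\bS}+\gamma_{\jmath df}\gamma_u .
\]
This proves (\ref{cartan}). If $D$ is a derivation, then $[D,\ad_u]=\ad_{Du}$. So the odd
operator $[D^{\bS},\ds]$ anticommutes with all $\gamma_u$, and it vanishes. In particular
$[\ds^{\,2},\gamma_u]=[\ds,(\ad_u)^{\bS}]=0$. Thus $\ds^{\,2}$ lies in $\mathrm{Diff}(L)$ and
commutes with all $f\gamma_{v_1}$, hence with all functions.
\end{proof}

Formula (\ref{frame}) is the defining formula of the canonical Dirac generating operator in
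\cite{CD0,CD}, evaluated for the generalized connection which makes the $v_i$ parallel.

\section{Torus actions on Courant algebroids}

\subsection{Basic properties}

Let $\pi:M\to B$ be a principal bundle whose structure group $T=\ft/\Lambda$ is a torus of
dimension $k\ge1$, with fundamental vector fields $X_a$, $a\in\ft$. We fix a connection form
$\theta$, with curvature $\kappa\in\Omega^2(B,\ft)$, and put $\theta_b=b\circ\theta$ and
$\kappa_b=b\circ\kappa$ for $b\in\ft^*$. When a basis $(a_i)$ of $\ft$ is given, $X_i$,
$\theta_i$ and $\kappa_i$ refer to it and to its dual basis. Pullback signs for forms are
omitted. A real cohomology class is {\sf integral} if it comes from integral cohomology.

An {\sf action} on a Courant algebroid $E\to M$ is a linear family of commuting derivations
$\Psi(a)$, $a\in\ft$, with symbols $X_a$. It is {\sf integrable} if it comes from an action of
$T$ by automorphisms. In that case $E/T$ is a Courant algebroid over $B$. Its sections are the
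invariant sections $\Gamma(E)^T$, and its anchor is $\pi_*\circ\an$.

If $E$ is transitive and $\Psi$ is integrable, averaging and (\ref{isotropic}) give an invariant
dissection. Its data $(\nabla,R,H)$ are invariant, and
\[
\Psi(a)(\xi+r+Y)=\cL_{X_a}\xi+(\nabla_{X_a}+A_a)r+\cL_{X_a}Y
\]
for skew-symmetric derivations $A_a$ of $\cG$. Thus integrability is equivalent to the two
assumptions made in \cite{CD}: there is an invariant dissection, and the flat partial connection
$\nabla_{X_a}+A_a$ has trivial holonomy.

\subsection{Pullback and reduction}

Let $p:N\to M$ be a principal bundle for a torus $G$, with fundamental vector fields $Y_b$. The
pullback $p^!E$ of a Courant algebroid $E\to M$ \cite{LM} consists of the pairs $(u;Y+\eta)$ with
$u\in p^*E$, $Y+\eta\in TN\oplus T^*N$ and $\an u=dp(Y)$, modulo the relations
\begin{equation}\label{relation}
(\jmath\xi;0)=(0;p^*\xi),\qquad\xi\in T^*M .
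\end{equation}
Its anchor is $Y$, and $\jmath\eta=(0;\eta)$. It is spanned by the {\sf distinguished} sections,
those for which $u\in\Gamma(E)$. On these the scalar product and the bracket are computed
componentwise, with the untwisted Dorfman bracket in the second component. If $E$ is standard,
then $\eta+r+Y\mapsto(r+dp(Y);Y+\eta)$ identifies $p^!E$ with the standard Courant algebroid
defined by the pulled back data.

The group $G$ acts on $p^!E$ through the second component. Its infinitesimal action is
$\ad_{w_b}$, where $w_b=(0;Y_b)$. The next lemma characterizes pullbacks by this property. It is
a form of the reduction procedure of \cite{BCG}; see also \cite{S,SV}.

\begin{lem}\label{reduction}
Let $\hat E\to N$ be a Courant algebroid with an action of $G$ by automorphisms. Suppose that the
infinitesimal action is $\ad_{w_b}$, for a linear family of invariant sections with
$\an w_b=Y_b$ and $\la w_b,w_{b'}\ra=0$. Then there are a Courant algebroid $E\to M$ and an
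isomorphism $F:\hat E\to p^!E$ with $F(w_b)=(0;Y_b)$. The pair $(E,F)$ is unique up to a unique
isomorphism. Automorphisms of $\hat E$ which fix all $w_b$ descend to $E$, compatibly with $F$.
\end{lem}

\begin{proof}
Let $K$ be the subbundle spanned by the $w_b$, and put $E=(K^\perp/K)/G$. Let $u,v$ be invariant
sections of $K^\perp$. Then $[w_b,u]=0$, and $[u,w_b]=0$ by (\ref{sym}). Hence
\[
\la[u,v],w_b\ra=(\an u)\la v,w_b\ra-\la v,[u,w_b]\ra=0 .
\]
Also $[u,fw_b]=-[fw_b,u]=(\an u)(f)w_b$ for every function $f$. So the bracket descends to $E$,
and it makes $E$ a Courant algebroid with anchor $p_*\circ\an$.

Since $2\la\jmath\eta,w_b\ra=\eta(Y_b)$, we have $\hat E=K^\perp+\jmath T^*N$, and
$\jmath\eta\in K^\perp$ exactly when $\eta\in p^*T^*M$. Writing $\bar u$ for the class of
$u\in K^\perp$, we put
\[
F(u+\jmath\eta)=(\bar u;\an u+\eta).
\]
This is well defined by (\ref{relation}). It is an isometry between bundles of equal rank, and it
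preserves anchors. It preserves the brackets of invariant sections of $K^\perp$ by construction,
and those involving $\jmath\eta$ by (\ref{forms}). These sections span $\hat E$, so $F$ is an
isomorphism.

The construction is natural with respect to isomorphisms preserving the $w_b$. Applied to
$p^!E$, where $K^\perp=\{(u;Y)\}$, it returns $E$ and the identity. This proves the remaining
claims.
\end{proof}

\subsection{Invariant spinors}

Let $\Psi$ be integrable. A spinor bundle $S$ of $E$ is {\sf equivariant} if the commuting
operators $\Psi(a)^S$ integrate to an action of $T$. This holds for the spinor bundles in the
main theorem of \cite{CD}, which are pulled back from $B$. We write $\Gamma(\bS)^T$ for the space
of invariant spinors, and $\Av:\Gamma(\bS)\to\Gamma(\bS)^T$ for the average over $T$.

\begin{lem}\label{descent}
The assignments $S\mapsto S_0=S/T$ and $S_0\mapsto\pi^*S_0$ are mutually inverse correspondences
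between equivariant spinor bundles of $E$ and spinor bundles of $E/T$. There is a canonical
identification $\Gamma(\bS)^T=\Gamma(\bS_0)$, under which $\ds$ restricts to the canonical Dirac
generating operator of $E/T$.
\end{lem}

\begin{proof}
Let $\nabla$ be the pullback to $E=\pi^*(E/T)$ of a metric connection on $E/T$. Then
$\nabla_{X_a}=\Psi(a)$, so $\Psi(a)^S=\nabla^S_{X_a}$. The curvature $\sigma(R^\nabla)$ of
$\nabla^S$ is horizontal. Therefore $S$ is equivariant exactly when $(S,\nabla^S)$ is a pullback
from $B$, which proves the first claim.

The normalized Haar measure identifies invariant half-densities on $M$ with half-densities on
$B$. In a local trivialization an invariant vector field is $X=\pi_*X+\sum f_iX_i$ with
$f_i\in C^\infty(B)$. The second term is divergence-free, so $\cL_X$ corresponds to
$\cL_{\pi_*X}$. Now use (\ref{frame}) with an invariant frame.
\end{proof}

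\subsection{Generators of the action}\label{generators}

In this subsection $E$ is transitive and $\Psi$ is integrable. We call $u\in\Gamma(E)^T$ a
{\sf generator} if
\begin{equation}\label{generator}
\ad_u=\Psi(a)+D_\omega
\end{equation}
for some $a\in\ft$ and some closed $\omega\in\Omega^2(B)$. Then $\an u=X_a$, and $a$ and $\omega$
are determined by $u$. By (\ref{forms}), every $\xi\in\Omega^1(B)$ is a generator, with $a=0$ and
$\omega=-d\xi$. We define
\[
Z=\{\text{generators}\}/\Omega^1(B),
\]
and linear maps $\mu:Z\to\ft$ and $c:Z\to H^2(B,\R)$ by $\mu(u)=a$ and $c(u)=[\omega]$. Two
generators satisfy $[u,v]=0$ by (\ref{generator}), so $\la u,v\ra$ is constant by (\ref{sym}).
Generators are orthogonal to $\Omega^1(B)$, because their anchors are vertical. Hence $Z$
inherits a symmetric bilinear form, which may be degenerate. The forms $\theta_b$ are generators.
They span an isotropic subspace $\ft^*\subset\ker\mu$, and
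\begin{equation}\label{theta}
2\la\theta_b,z\ra=b(\mu(z)),\qquad c(\theta_b)=-[\kappa_b].
\end{equation}

\begin{prop}\label{obstructions}
Fix an invariant dissection of $E$.

i) The quotient $\ker\mu/\ft^*$ embeds into the space $H^0(M,\fz)$ of parallel sections of $\fz$.
In particular $\dim Z\le2k+\mathrm{rk}\,\fz$.

ii) An element $a\in\ft$ lies in $\mu(Z)$ if and only if the following three conditions hold.
Each of them is defined when the previous ones hold.
\begin{itemize}
\item[a)] $A_a=\ad_r$ for some $r\in\Gamma(\cG)$.
\item[b)] The class $[i_{X_a}R-\nabla r]\in H^1(M,\fz)$ vanishes. We then change $r$ by a section
of $\fz$ so that $\nabla r=i_{X_a}R$.
\item[c)] The class $[i_{X_a}H+2\la R,r\ra]\in H^2(M,\R)$ lies in
\[
\pi^*H^2(B,\R)+\{[\la R,r_0\ra]\mid r_0\in H^0(M,\fz)\}.
\]
\end{itemize}
For $k=1$, condition c) follows from a) and b).
\end{prop}

\begin{proof}
For any section $u=\xi+r+X_a$, the formulas (\ref{bracket}) give $[u,\eta]=\cL_{X_a}\eta$ and
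\begin{align*}
[u,r']&=\nabla_{X_a}r'+[r,r']_{\cG}+2\la\nabla r-i_{X_a}R,r'\ra,\\
[u,Y]&=\cL_{X_a}Y+R(X_a,Y)-\nabla_Yr+i_Y\big(i_{X_a}H+2\la R,r\ra-d\xi\big).
\end{align*}
So (\ref{generator}) is equivalent to
\begin{equation}\label{system}
\ad_r=A_a,\qquad\nabla r=i_{X_a}R,\qquad\omega=i_{X_a}H+2\la R,r\ra-d\xi ,
\end{equation}
where $\ad_r$ refers to the bracket of $\cG$.

i) For a generator with $a=0$ we get $r\in H^0(M,\fz)$. If also $r=0$, then $\xi$ is invariant
and $d\xi$ is basic, so $d(\xi(X_i))=-i_{X_i}d\xi=0$. Hence $\xi\in\theta_b+\Omega^1(B)$ for some
$b\in\ft^*$.

ii) By (\ref{bianchi}), the invariance of $\nabla$, $R$ and $H$ reads
\[
\nabla A_a=\ad_{i_{X_a}R},\qquad d^\nabla i_{X_a}R=-A_aR,\qquad
d\,i_{X_a}H=-2\la i_{X_a}R\wedge R\ra .
\]
If $A_a=\ad_r$, the first two identities show that $i_{X_a}R-\nabla r$ is $\fz$-valued and
closed. If moreover $\nabla r=i_{X_a}R$, the third shows that the form in c) is closed. At this
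stage $r$ is unique up to $H^0(M,\fz)$. So a), b) and c) say exactly that (\ref{generator}) has a
solution $u\in\Gamma(E)$ with $\omega$ closed and basic. The right-hand side of
(\ref{generator}) is invariant, so the average of $u$ is a generator.

Finally let $k=1$ and $a=a_1$, and assume a) and b). After averaging, $r$ is invariant. With
$\xi=-\la r,r\ra\theta_1$, the closed form $\omega$ defined by (\ref{system}) satisfies
$i_{X_1}\omega=2\la\nabla r,r\ra-d\la r,r\ra=0$. Hence it is basic.
\end{proof}

Each of the three conditions can fail. For a), let $T=S^1$ act by rotations on the flat abelian
bundle $\cG=S^1\times\R^2$, with $B$ a point. For b), take $T^2\to S^1$ with $\cG$ trivial of
rank one and $R$ a constant area form. For c), take the exact Courant algebroid on $T^3$ with $H$
a constant volume form and $B$ a point.

\section{$T$-duality}

\subsection{Definition of $T$-duality}

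Let $\tilde\pi:\tilde M\to B$ be a second principal bundle, for a $k$-dimensional torus
$\tilde T=\tilde\ft/\tilde\Lambda$, with fundamental vector fields $\tilde X_b$. Put
$N=M\times_B\tilde M$. The projection $\pi_N:N\to M$ is a principal $\tilde T$-bundle, and
$\tilde\pi_N:N\to\tilde M$ is a principal $T$-bundle. We keep the notation $X_a,\tilde X_b$ on
$N$.

Let $E\to M$ and $\tilde E\to\tilde M$ be Courant algebroids with actions $\Psi$ and
$\tilde\Psi$, not assumed to be integrable. Put
\[
w_b=(0;\tilde X_b)\in\Gamma(\pi_N^!E),\qquad\tilde w_a=(0;X_a)\in\Gamma(\tilde\pi_N^!\tilde E).
\]
The Lie algebra $\ft\oplus\tilde\ft$ acts on $\pi_N^!E$. An element $b\in\tilde\ft$ acts by
$\ad_{w_b}$, and $a\in\ft$ acts on distinguished sections by
\[
\hat\Psi(a)(u;Y+\eta)=\big(\Psi(a)u;\cL_{X_a}(Y+\eta)\big).
\]
It acts on $\tilde\pi_N^!\tilde E$ in the same way, with the roles exchanged.

\begin{defn}\label{def-duality}
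A {\sf $T$-duality} is an isomorphism $F:\pi_N^!E\to\tilde\pi_N^!\tilde E$ over the identity of
$N$ which intertwines these actions, and for which
\begin{equation}\label{pairing}
(a,b)\mapsto2\la F(w_b),\tilde w_a\ra
\end{equation}
is a constant non-degenerate pairing of $\ft$ with $\tilde\ft$. It is {\sf unimodular} if
$\Lambda$ and $\tilde\Lambda$ are dual lattices for this pairing.
\end{defn}

We call $(\tilde M,\tilde E,F)$ a {\sf $T$-dual} of $E$, and we always use (\ref{pairing}) to
identify $\tilde\ft$ with $\ft^*$. An isomorphism of $T$-duals is an isomorphism of principal
bundles over $B$, covered by an isomorphism of Courant algebroids which carries one $T$-duality
to the other. For $T$-duals {\sf over $\tilde M$} we require it to cover the identity.

\begin{lem}\label{first}
i) If $F$ is a $T$-duality, then so is $F^{-1}$, and both $\Psi$ and $\tilde\Psi$ are integrable.

ii) For transitive Courant algebroids the pairing (\ref{pairing}) is automatically constant, and
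Definition \ref{def-duality} agrees with the definition in \cite{CD}.
\end{lem}

\begin{proof}
i) The first claim holds because $\la F(w_b),\tilde w_a\ra=\la w_b,F^{-1}(\tilde w_a)\ra$. The
action of $\ft$ on $\tilde\pi_N^!\tilde E$ comes from an action of $T$. Transporting it by $F$,
we obtain an action of $T$ on $\pi_N^!E$ which integrates $\hat\Psi$ and fixes the $w_b$. By
Lemma \ref{reduction} it descends to $E$, where it integrates $\Psi$. The same argument applies
to $\tilde\Psi$.

ii) Put $\ell_a=F^{-1}(\tilde w_a)$. The sections $\ell_a$ and $w_b$ are invariant and generate
the action, so $[\ell_a,w_b]=[w_b,\ell_a]=0$. By (\ref{sym}), $\la\ell_a,w_b\ra$ is constant. In
dissections $F$ is described in \cite{CD} by data $(\beta,K,\Phi)$, with
$F(Y)=i_Y\beta-\Phi^*\Phi(Y)+\Phi(Y)+Y$. So (\ref{pairing}) equals
$(\beta-\Phi^*\Phi)(\tilde X_b,X_a)$, which is the pairing required there to be non-degenerate.
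\end{proof}

In particular $T$-duality is a symmetric relation, contrary to a remark in the first arXiv
version of \cite{CD}.

\subsection{Classification of $T$-duals}

For a connection form $\tilde\theta\in\Omega^1(\tilde M,\ft^*)$ with curvature $\tilde\kappa$, we
write $\tilde\theta_a$ and $\tilde\kappa_a$ for their values on $a\in\ft$. We use the theorem of
Weil and Kostant \cite{K} in the following form. Let $\tilde\Lambda\subset\ft^*$ be a lattice,
with dual lattice $\tilde\Lambda^*\subset\ft$, and let $\tilde T=\ft^*/\tilde\Lambda$. A closed
form $\omega\in\Omega^2(B,\ft^*)$ is the curvature of a principal $\tilde T$-bundle with
connection if and only if $[\omega_a]$ is integral for all $a\in\tilde\Lambda^*$. The isomorphism
classes of such bundles with connection then form a torsor under
$\mathrm{Hom}(\pi_1(B),\tilde T)$.

\begin{thm}\label{classification}
Let $E\to M$ be any Courant algebroid with an action $\Psi$.

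i) Assume that $\Psi$ is integrable. Let $\tilde M\to B$ be a principal
$\ft^*/\tilde\Lambda$-bundle with connection $\tilde\theta$. The relation
\begin{equation}\label{ell}
F^{-1}(\tilde w_a)=(e_a;X_a+\tilde\theta_a)
\end{equation}
defines a bijection between the isomorphism classes of $T$-duals of $E$ over $\tilde M$ and the
linear maps $\ft\to\Gamma(E)^T$, $a\mapsto e_a$, which satisfy
\begin{equation}\label{main}
\an e_a=X_a,\qquad\la e_a,e_{a'}\ra=0,\qquad\ad_{e_a}=\Psi(a)+D_{\tilde\kappa_a}.
\end{equation}

ii) $E$ has a $T$-dual if and only if $\Psi$ is integrable and there are a basis $(a_i)$ of
$\ft$, sections $e_i\in\Gamma(E)^T$ and closed forms $\omega_i\in\Omega^2(B)$ with integral
classes such that
\[
\an e_i=X_i,\qquad\la e_i,e_j\ra=0,\qquad\ad_{e_i}=\Psi(a_i)+D_{\omega_i}.
\]
It has a unimodular $T$-dual if and only if, in addition, $(a_i)$ can be taken to be a basis of
$\Lambda$.
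\end{thm}

\begin{proof}
i) Given a $T$-dual, the sections $\ell_a=F^{-1}(\tilde w_a)$ of $\pi_N^!E$ satisfy
\begin{align}
\label{L1}
&\ell_a\text{ is $\tilde T$-invariant},&&\an\ell_a=X_a,&&2\la\ell_a,w_b\ra=b(a),\\
\label{L2}
&\ell_a\text{ is $T$-invariant},&&\la\ell_a,\ell_{a'}\ra=0,&&\ad_{\ell_a}=\hat\Psi(a).
\end{align}
Conversely, let a linear family $\ell$ with these properties be given. We apply Lemma
\ref{reduction} to $\hat E=\pi_N^!E$, the $T$-bundle $\tilde\pi_N$ and the sections $\ell_a$. We
obtain a Courant algebroid $\tilde E\to\tilde M$ and an isomorphism $F$ with
$F(\ell_a)=\tilde w_a$, unique up to a unique isomorphism. The group $\tilde T$ fixes the
$\ell_a$, so its action descends to $\tilde E$. This is the only action on $\tilde E$ for which
$F$ is invariant, and $F$ is a $T$-duality by (\ref{L1}). Hence isomorphism classes of $T$-duals
over $\tilde M$ correspond bijectively to families $\ell$ satisfying (\ref{L1}) and (\ref{L2}).

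Condition (\ref{L1}) says that $\ell_a-\jmath\tilde\theta_a$ is a $\tilde T$-invariant section
with anchor $X_a$ which is orthogonal to all $w_b$. Equivalently,
$\ell_a=(e_a;X_a+\tilde\theta_a)$ for a unique $e_a\in\Gamma(E)$ with $\an e_a=X_a$. This section
is $T$-invariant if and only if $e_a$ is. Since $\tilde\theta_a(X_{a'})=0$, we have
$\la\ell_a,\ell_{a'}\ra=\la e_a,e_{a'}\ra$. Finally, on distinguished sections, (\ref{relation})
gives
\begin{align*}
\big(\ad_{\ell_a}-\hat\Psi(a)\big)(u;Y+\eta)
&=\big([e_a,u]-\Psi(a)u;\,-i_Yd\tilde\theta_a\big)\\
&=\big([e_a,u]-\Psi(a)u-D_{\tilde\kappa_a}u;\,0\big),
\end{align*}
and $(v;0)$ vanishes only for $v=0$. So (\ref{L1}) and (\ref{L2}) are equivalent to (\ref{main}).

ii) If a $T$-dual exists, then $\Psi$ is integrable by Lemma \ref{first}. We take a basis $(a_i)$
of $\tilde\Lambda^*$ and put $e_i=e_{a_i}$ and $\omega_i=\tilde\kappa_{a_i}$. Conversely, given
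such data, let $\tilde\Lambda$ be the lattice spanned by the dual basis of $(a_i)$. Choose a
bundle with connection such that $\tilde\kappa_{a_i}=\omega_i$, and apply i). Unimodularity means
$\tilde\Lambda^*=\Lambda$.
\end{proof}

\subsection{$T$-duality and spinors}

Objects attached to $\tilde E$ carry a tilde, except that we write $\ds$ for both Dirac
generating operators.

\begin{thm}\label{spinors}
Let $F$ be a $T$-duality between arbitrary Courant algebroids $E$ and $\tilde E$.

i) $F$ induces an isomorphism $\rho:E/T\to\tilde E/\tilde T$ of Courant algebroids over $B$.

ii) $F$ induces a bijection $S\mapsto\tilde S$ between the isomorphism classes of equivariant
spinor bundles of $E$ and of $\tilde E$. For each $S$ there is a globally defined even
$C^\infty(B)$-linear map $\tau:\Gamma(\bS)\to\Gamma(\tilde\bS)$ which restricts to an isomorphism
$\Gamma(\bS)^T\to\Gamma(\tilde\bS)^{\tilde T}$ and satisfies
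\begin{equation}\label{intertwine}
\tau\,\ds=\ds\,\tau,\qquad\tau\gamma_u=\gamma_{\rho(u)}\tau,\qquad u\in\Gamma(E)^T .
\end{equation}

iii) The map $\tau$ is a homotopy equivalence. More precisely, if $\tilde\tau$ is the map induced
by $F^{-1}$, there are odd $C^\infty(B)$-linear operators $h$ and $\tilde h$ with
\[
1-\tilde\tau\tau=\{\ds,h\},\qquad1-\tau\tilde\tau=\{\ds,\tilde h\}.
\]
The functions $\ds^{\,2}$ of $E$ and $\tilde E$ are the same function on $B$. If it vanishes,
$\tau$ induces an isomorphism between the cohomologies of $\Gamma(\bS)$ and $\Gamma(\tilde\bS)$.

iv) Every linear map $\phi:\Gamma(\bS)\to\Gamma(\tilde\bS)$ satisfying the relations
(\ref{intertwine}) annihilates $\ker\Av$ and takes values in the invariant spinors. If $E$ is
transitive and the only endomorphisms of a fiber of $S$ commuting with Clifford multiplication
are the scalars, then $\phi$ is a constant multiple of $\tau$.
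\end{thm}

We prepare the proof with two lemmas. Choose a connection $\tilde\theta$. Let $e_a\in\Gamma(E)^T$
and $\tilde e_b\in\Gamma(\tilde E)^{\tilde T}$ be the sections attached by Theorem
\ref{classification} to $(F,\tilde\theta)$ and to $(F^{-1},\theta)$. By (\ref{sigma}),
(\ref{cartan}), (\ref{forms}) and (\ref{main}),
\begin{equation}\label{key}
\Psi(a)^{\bS}=\{\ds,\gamma_{e_a}\}+\tilde\kappa_a\wedge,\qquad
\{\ds,\gamma_{\jmath\xi}\}=d\xi\wedge ,
\end{equation}
and similarly for $\tilde E$.

\begin{lem}\label{rho}
$F$ induces an isomorphism $\rho:E/T\to\tilde E/\tilde T$ such that
\[
\rho(e_a)=-\jmath\tilde\theta_a,\qquad\rho(\jmath\theta_b)=-\tilde e_b,\qquad
\rho(\jmath\xi)=\jmath\xi\quad\text{for }\xi\in\Omega^1(B).
\]
\end{lem}

\begin{proof}
Identify the two pullbacks by $F$. Let $K$ and $K'$ be the isotropic subbundles spanned by the
$w_b$ and by the $\ell_a$. Their sum is non-degenerate; let $V$ be its orthogonal complement. By
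the proof of Lemma \ref{reduction}, the $(T\times\tilde T)$-invariant sections of $V$ are closed
under the bracket. Since $K^\perp=V\oplus K$, the projection $V\to K^\perp/K$ identifies them
with $\Gamma(E)^T$, preserving brackets, scalar products and anchors over $B$. In the same way
they are identified with $\Gamma(\tilde E)^{\tilde T}$. This defines $\rho$.

The section $\ell_a-\jmath\tilde\theta_a=(e_a;X_a)$ lies in $V$. It projects to $e_a$ modulo $K$
and to $-\jmath\tilde\theta_a$ modulo $K'$, which gives the first formula. The second follows by
symmetry. The third holds because $\jmath\xi$ lies in $V$.
\end{proof}

\begin{lem}\label{homotopy}
For every equivariant spinor bundle of $E$ there is an odd $C^\infty(B)$-linear operator $h$ on
$\Gamma(\bS)$ such that $1-\Av=\{\ds,h\}$.
\end{lem}

\begin{proof}
Choose a basis $(a_i)$ of $\ft$ and put $\Psi_i=\Psi(a_i)^{\bS}$. Let $g\in L^1(T)$ be the Green
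function of the flat metric on $T$ for which $(a_i)$ is orthonormal, and put
$Gs=\int_Tg(t)\,(t\cdot s)\,dt$. The operator $G$ preserves smoothness, commutes with all
$T$-invariant differential operators, and satisfies
\begin{equation}\label{green}
1-\Av=-\sum_i\Psi_i^2G .
\end{equation}
We insert (\ref{key}) for one factor $\Psi_i$ and use that $\ds$ commutes with $\Psi_iG$. This
gives $1-\Av=\{\ds,h_0\}+Q$, where
\[
h_0=-\sum_i\gamma_{e_{a_i}}\Psi_iG,\qquad Q=-\sum_i\tilde\kappa_{a_i}\wedge\Psi_iG .
\]
The even operator $Q$ commutes with $\ds$, since the forms $\tilde\kappa_a$ are closed. It
satisfies $Q\Av=0$. It is nilpotent, because the $\tilde\kappa_a$ are $2$-forms on $B$ and commute
with the $\Psi_iG$. Hence $(1-Q)(1-\Av)=\{\ds,h_0\}$, and $h=(1-Q)^{-1}h_0$ has the required
properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spinors}]
Claim i) is Lemma \ref{rho}. For ii), we regard $S/T$ as a spinor bundle of $\tilde E/\tilde T$
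by means of $\rho$, and put $\tilde S=\tilde\pi^*(S/T)$. By Lemma \ref{descent} this is a
bijection on isomorphism classes, and there is an isomorphism
$\tau_0:\Gamma(\bS)^T\to\Gamma(\tilde\bS)^{\tilde T}$ satisfying (\ref{intertwine}). The average
commutes with $\ds$ and with $\gamma_u$ for invariant $u$. So $\tau=\tau_0\Av$ has the required
properties.

For iii), we have $\tilde\tau\tau=\Av$ and $\tau\tilde\tau=\widetilde{\Av}$, and we apply Lemma
\ref{homotopy} to $E$ and to $\tilde E$. By Lemma \ref{descent}, both functions $\ds^{\,2}$ equal
that of $E/T$.

For iv), note that $\phi$ commutes with $\gamma_{\jmath\xi}$ for $\xi\in\Omega^1(B)$, and hence
with $\tilde\kappa_a\wedge$. By (\ref{key}) and Lemma \ref{rho},
\[
\phi\,\Psi(a)^{\bS}
=\big(-\{\ds,\gamma_{\jmath\tilde\theta_a}\}+\tilde\kappa_a\wedge\big)\phi=0 .
\]
So $\phi=\phi\Av$ by (\ref{green}). In the same way
\[
\tilde\Psi(b)^{\tilde\bS}\,\phi
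=\phi\big(-\{\ds,\gamma_{\jmath\theta_b}\}+\kappa_b\wedge\big)=0,
\]
so the values of $\phi$ are invariant. Next, $\phi$ commutes with the functions
$\la u,v\ra=\frac12\{\gamma_u,\gamma_v\}$ for $u,v\in\Gamma(E)^T$, and these span $C^\infty(B)$.
Thus $\tau_0^{-1}\phi$ restricts to a bundle endomorphism of $\bS_0$ which commutes with Clifford
multiplication. Under the last assumptions in iv) it is a function $f$ on $B$. Then
$\gamma_{\jmath df}=[\ds,f]=0$, so $f$ is constant.
\end{proof}

\begin{rem}{\rm
In the setting of \cite{CD}, our $\rho$ is the isomorphism constructed there. Their integral
transform commutes with $\ds$ and restricts to an isomorphism of invariant spinors. Lemma
\ref{homotopy} therefore shows that it, too, is a homotopy equivalence on all spinors. No lifting
assumption appears in Theorem \ref{spinors} because $\tilde S$ is constructed from $S$ and is not
prescribed. By iv), the non-zero Fourier modes along the fibers can only be retained by changing
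the target of the map, as is done for exact Courant algebroids in \cite{CM}.}
\end{rem}

\subsection{Existence of a $T$-dual in the transitive case}

We use the space $Z$ and the maps $\mu$ and $c$ of Section \ref{generators}. A pair
$(\tilde\Lambda,s)$ is {\sf admissible} if $\tilde\Lambda\subset\ft^*$ is a lattice,
$s:\ft\to Z$ is a linear right inverse of $\mu$ with isotropic image, and $c(s(a))$ is integral
for all $a\in\tilde\Lambda^*$.

\begin{thm}\label{existence}
Let $E\to M$ be a transitive Courant algebroid with an action $\Psi$.

i) $E$ has a $T$-dual if and only if $\Psi$ is integrable and there are $z_1,\dots,z_k\in Z$ such
that the $\mu(z_i)$ form a basis of $\ft$, all products $\la z_i,z_j\ra$ vanish, and all classes
$c(z_i)$ are integral. It has a unimodular $T$-dual if and only if, in addition, the $\mu(z_i)$
can be taken to form a basis of $\Lambda$.

ii) Let $\Psi$ be integrable. Every $T$-dual determines an admissible pair $(\tilde\Lambda,s)$,
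and the real Chern class of $\tilde M$ is $c\circ s$. Every admissible pair occurs. The
isomorphism classes of $T$-duals with a given pair form a torsor under
$\mathrm{Hom}(\pi_1(B),\ft^*/\tilde\Lambda)$.

iii) Let $(\tilde M,\tilde E,F)$ be a $T$-dual, and let $\theta,\tilde\theta$ be any connections.
Write $\tilde\theta_i=\tilde\theta_{a_i}$ and $\tilde\kappa_i=\tilde\kappa_{a_i}$ for a basis
$(a_i)$ of $\ft$. There are invariant dissections of $E$ and $\tilde E$ in which $(\cG,\nabla,R)$
and $(\tilde\cG,\tilde\nabla,\tilde R)$ are pullbacks of the same data $(\cG_B,\nabla^B,R_B)$ on
$B$, with the pullback actions, and in which
\begin{equation}\label{normal}
H=H_B+\sum_i\theta_i\wedge\tilde\kappa_i,\qquad
\tilde H=H_B+\sum_i\tilde\theta_i\wedge\kappa_i,\qquad
F=e^{\sum_i\tilde\theta_i\wedge\theta_i}
\end{equation}
for some $H_B\in\Omega^3(B)$.
\end{thm}

\begin{proof}
Claim i) restates Theorem \ref{classification} ii).

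ii) Given a $T$-dual, choose a connection $\tilde\theta$ and let $s(a)\in Z$ be the class of
$e_a$. The pair $(\tilde\Lambda,s)$ is admissible and $c(s(a))=[\tilde\kappa_a]$, by
(\ref{main}). If $\tilde\theta$ is replaced by $\tilde\theta+\xi$ with
$\xi\in\Omega^1(B,\ft^*)$, then $e_a$ is replaced by $e_a-\xi_a$, by (\ref{relation}) and
(\ref{ell}). So $s$ does not depend on $\tilde\theta$.

Now fix an admissible pair and a linear family of generators $e_a$ representing $s(a)$, with
$2$-forms $\omega_a$. By the transformation rule just found, a $T$-dual with this pair has
exactly one connection $\tilde\theta$ for which (\ref{ell}) holds. Its curvature is $\omega$. By
Theorem \ref{classification} i), the isomorphism classes of such $T$-duals therefore correspond
to those of principal $\ft^*/\tilde\Lambda$-bundles with connection of curvature $\omega$. We
conclude by the theorem of Weil and Kostant.

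iii) Put $e_i=e_{a_i}$. Choose an invariant splitting $\lambda_0$ of the anchor with
$\lambda_0(X_i)=e_i$. For horizontal $Y$, replace $\lambda_0(Y)$ by
$\lambda_0(Y)-2\sum_i\la\lambda_0(Y),e_i\ra\theta_i$. Then the $e_i$ are orthogonal to the whole
image of $\lambda_0$. So the isotropic splitting (\ref{isotropic}) still maps $X_i$ to $e_i$.

In the resulting invariant dissection we have $e_a=X_a$, and (\ref{system}) becomes
\[
A_a=0,\qquad i_{X_a}R=0,\qquad i_{X_a}H=\tilde\kappa_a .
\]
Hence $(\cG,\nabla,R)$ is pulled back from $B$, and $H-\sum\theta_i\wedge\tilde\kappa_i$ is a
basic form $H_B$. The last equation in (\ref{bianchi}) becomes
\[
dH_B+\sum_i\kappa_i\wedge\tilde\kappa_i=\la R_B\wedge R_B\ra ,
\]
which is symmetric in $\kappa$ and $\tilde\kappa$. So the pullback of $(\cG_B,\nabla^B,R_B)$ to
$\tilde M$ and the form $\tilde H$ in (\ref{normal}) define a standard Courant algebroid
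$\tilde E'$ with a $\tilde T$-action.

Put $\beta=\sum\tilde\theta_i\wedge\theta_i$. Then $H-\tilde H=d\beta$ on $N$, and
$\beta(\tilde X_b,X_a)=b(a)$. Thus $e^\beta$ is a $T$-duality between $E$ and $\tilde E'$. Since
$e^{-\beta}(X_a)=X_a+\tilde\theta_a$, it corresponds to the same sections $e_a$ as $F$. By Theorem
\ref{classification} i), $(\tilde E,F)$ is isomorphic to $(\tilde E',e^\beta)$.
\end{proof}

The normal form also answers the existence question when no action is given.

\begin{cor}\label{no-action}
A transitive Courant algebroid over $M$ admits an action for which it has a $T$-dual if and only
if it has a dissection of the following kind. The data $(\cG,\nabla,R)$ are pulled back from $B$,
and $H=H_B+\sum\theta_i\wedge\omega_i$ for some basis of $\ft$, where $H_B\in\Omega^3(B)$ and the
$\omega_i\in\Omega^2(B)$ are closed with integral classes.
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{existence} iii), with $(a_i)$ a basis of $\tilde\Lambda^*$.
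Conversely, for the pullback action, the $X_i$ are generators with $2$-forms $\omega_i$ by
(\ref{system}). Now apply Theorem \ref{existence} i).
\end{proof}

In many cases the quadratic condition in Theorem \ref{existence} i) causes no difficulty.

\begin{cor}\label{linear}
Assume that $\Psi$ is integrable and that $\mu$ is surjective. Let $(a_i)$ be a basis of
$\Lambda$.

i) The map $\mu$ has a right inverse $s_0$ with isotropic image. In particular $E$ has a
unimodular $T$-dual if $H^2(B,\R)=0$.

ii) $E$ has a unimodular $T$-dual if and only if $\mu$ has a right inverse $s$ such that
$c(s(a))$ is integral and $\la s(a),s(a)\ra\in\Z$ for all $a\in\Lambda$.

iii) If $H^0(M,\fz)=0$, then $E$ has a unimodular $T$-dual if and only if there is a real
skew-symmetric matrix $(m_{ij})$ such that all classes $c(s_0(a_i))+\sum_jm_{ij}[\kappa_j]$ are
integral.
\end{cor}

\begin{proof}
Let $s$ be any right inverse of $\mu$, and put $z_i=s(a_i)$. By (\ref{theta}), the vectors
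\[
z_i'=z_i-\la z_i,z_i\ra\theta_i-\sum_{j<i}2\la z_i,z_j\ra\theta_j
\]
span an isotropic subspace, and $\mu(z_i')=a_i$. This proves i). If $s$ is as in ii), then the
coefficients in this formula are integers, so the classes $c(z_i')$ are integral. This proves
sufficiency in ii), and necessity is clear. In iii) we have $\ker\mu=\ft^*$ by Proposition
\ref{obstructions}. So the right inverses with isotropic image are exactly the maps
$a_i\mapsto s_0(a_i)-\sum_jm_{ij}\theta_j$ with $(m_{ij})$ skew-symmetric.
\end{proof}

\subsection{Torus bundles with monodromy}

In this subsection $\Lambda$ is a local system of lattices on $B$, and $\ft=\Lambda\otimes\R$. An
{\sf affine torus bundle} is a torsor $M\to B$ under the bundle of tori $\ft/\Lambda$; see
\cite{B}. Over every contractible open set it is a principal bundle. Actions, connections,
equivariant spinor bundles and $T$-dualities are defined by their restrictions to these sets,
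with $a$ a local flat section of $\ft$. A closed $\ft$-valued $2$-form is the curvature of such a
torsor with connection exactly when its class comes from $H^2(B,\Lambda)$.

\begin{cor}
Theorem \ref{classification} i) and Theorem \ref{spinors} i)--iii) hold for affine torus bundles,
with $e$ a bundle map $\pi^*\ft\to E$. In particular, $E$ has a $T$-dual if and only if $\Psi$ is
integrable and (\ref{main}) has an invariant solution for some closed
$\tilde\kappa\in\Omega^2(B,\ft^*)$ whose class comes from $H^2(B,\tilde\Lambda)$, for some local
system of lattices $\tilde\Lambda\subset\ft^*$.
\end{cor}

\begin{proof}
Cover $B$ by a locally finite family of contractible open sets $U_\alpha$. The $T$-duals
constructed from $e$ over the $U_\alpha$ are unique up to a unique isomorphism, so they glue. The
objects $\rho$, $\Av$, $\tilde S$ and $\tau$ are canonical, so they glue as well.

It remains to construct the homotopy. Let $h_\alpha$ be the operator of Lemma \ref{homotopy} over
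$U_\alpha$. By its construction it anticommutes with $1$-forms on $B$, and $h_\alpha\Av=0$. Let
$(\chi_\alpha)$ be a subordinate partition of unity, and put $h_0=\sum\chi_\alpha h_\alpha$. Then
\[
1-\Av=\{\ds,h_0\}+Q,\qquad Q=-\sum_\alpha d\chi_\alpha\wedge h_\alpha .
\]
The operator $Q$ is nilpotent, and $Q\Av=0$. It commutes with $\ds$, because $\Av$ does and $h_0$
commutes with the function $\ds^{\,2}\in C^\infty(B)$. As before, $h=(1-Q)^{-1}h_0$ satisfies
$1-\Av=\{\ds,h\}$.
\end{proof}

\subsection{Examples of $T$-duality}

We return to principal bundles with integrable actions. From now on $(a_i)$ is a basis of
$\Lambda$. For circle bundles we write $X,\theta,\kappa$ for $X_1,\theta_1,\kappa_1$.

\subsubsection{The class of Cort\'es and David}

Assume that $\ad$ maps $\cG$ isomorphically onto its bundle of skew-symmetric derivations. This
includes the exact and the heterotic case. Then $\fz=0$, and conditions a) and b) of Proposition
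\ref{obstructions} hold for $a_i$ with a unique section $r_i$. The sections
\[
e_i=X_i+r_i-\sum_j\la r_i,r_j\ra\theta_j
\]
satisfy $\la e_i,e_j\ra=0$. By (\ref{system}), they are generators exactly when the forms
\[
\mathcal K_i=i_{X_i}H+2\la R,r_i\ra+\sum_jd\big(\la r_i,r_j\ra\theta_j\big)
\]
are basic. Expanded in the $\theta_j$, this is the condition imposed in \cite{CD} on the
components of $H$ with two or three vertical arguments, and the $\mathcal K_i$ are the forms
assumed there to be integral. So their existence theorem is a special case of Theorem
\ref{existence} i). Conversely, by Theorem \ref{existence} iii), if a Courant algebroid in this
class has a unimodular $T$-dual, then their hypotheses hold in a suitable invariant dissection.
Outside this class, Corollary \ref{no-action} gives $T$-dual pairs with any quadratic Lie
algebra.

\subsubsection{Odd exact Courant algebroids}

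Let $\cG=M\times\R$ with $\la r,r\ra=r^2$, as in \cite{R}, and let $k=1$. Then $A_a=0$. So $\mu$
is surjective if and only if $i_XR$ is exact, by Proposition \ref{obstructions}. Suppose for
example that $R$ is basic, and write $H=H_B+\theta\wedge\omega$ with $H_B$ and $\omega$ basic.
The null vectors of $Z$ over $a_1$ are $z_t=X+t-t^2\theta$, $t\in\R$, and
\[
c(z_t)=[\omega]+2t[R]+t^2[\kappa].
\]
The unimodular $T$-duals come from the integral points of this curve. Take the Hopf bundle
$S^3\to S^2$ with $R=0$ and $H=0$. For $t=\sqrt n$ we obtain a unimodular $T$-dual on the circle
bundle with Chern class $n[\kappa]$, for every $n\ge0$. Thus one Courant algebroid over $S^3$ is
$T$-dual to Courant algebroids over $S^2\times S^1$ and over all lens spaces $L(n,1)$. The mixing
of Chern classes with abelian gauge fields is known in physics from the work of Evslin and
Minasian \cite{EM}.

\subsubsection{Diophantine equations}

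Our last example shows that the quadratic condition in Theorem \ref{existence} cannot be
eliminated.

\begin{prop}\label{diophantine}
Let $f_1,\dots,f_m\in\Z[x_1,\dots,x_n]$ have degree at most two, and let $n=n_++n_-$. There is a
transitive Courant algebroid $E$ over a circle bundle on a closed $3$-manifold, with $\cG$
abelian of signature $(n_+,n_-)$, an integrable action and $\mu$ surjective, such that:

i) $E$ has a $T$-dual if and only if the $f_j$ have a common zero in $\Q^n$;

ii) $E$ has a unimodular $T$-dual if and only if they have a common zero in $\Z^n$.
\end{prop}

\begin{proof}
Let $p_1,\dots,p_m$ be distinct primes, and let $q_0$ be a quadratic form with integer
coefficients and signature $(n_+,n_-)$. For a large integer $C$, the polynomial
\[
P=Cq_0+\sum_j\sqrt{p_j}\,f_j
\]
has a quadratic part $q$ of the same signature. Completing the square, we write
$P(x)=q(x+v_0)+\lambda$ with $v_0\in\R^n$ and $\lambda\in\R$.

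Let $B$ be the connected sum of $n+2$ copies of $S^1\times S^2$. Choose closed $2$-forms
$\omega_0,\dots,\omega_n,\kappa$ representing a basis of $H^2(B,\Z)$, and a circle bundle $M$
with $d\theta=\kappa$. Let $\cG=M\times\R^n$, with zero bracket, $\la v,v\ra=q(v)$, and the
trivial connection and action. Define $R$ and $H$ by
\[
2\la R,v\ra=\sum_{j=1}^nv_j\omega_j\quad(v\in\R^n),\qquad
H=\theta\wedge\big(\omega_0-2\la R,v_0\ra+\lambda\kappa\big).
\]
The relations (\ref{bianchi}) hold because the $2$-forms are closed and $\Omega^4(B)=0$.

By (\ref{system}) and Proposition \ref{obstructions} i), we have
$Z=\R X\oplus\R^n\oplus\R\theta$. The null vectors over $a_1$ are $z=X+v-q(v)\theta$ with
$v\in\R^n$. With $x=v-v_0$ we find
\[
c(z)=[\omega_0]+\sum_{j=1}^nx_j[\omega_j]+P(x)[\kappa].
\]
Some non-zero real multiple of this class is integral if and only if $x\in\Q^n$ and $P(x)\in\Q$.
The class itself is integral if and only if $x\in\Z^n$ and $P(x)\in\Z$. The numbers
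$1,\sqrt{p_1},\dots,\sqrt{p_m}$ are linearly independent over $\Q$. So in both cases the
condition on $P(x)$ says that all $f_j(x)$ vanish. Now apply Theorem \ref{existence} i).
\end{proof}

Any polynomial equation over $\Z$ or $\Q$ is equivalent to a system of equations of degree at
most two, obtained by introducing new unknowns for products. By the negative solution of
Hilbert's tenth problem \cite{M}, no algorithm decides which members of the above family have a
unimodular $T$-dual. This remains true in neutral signature, since we may add an unknown to make
$n$ even. For arbitrary $T$-duals, the decision problem for this family is Hilbert's tenth
problem over $\Q$. A negative solution of the latter is given in the recent preprint \cite{O}, on
which none of our results depends.

\end{document}
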